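\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{mathtools,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Roman{claim}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations*}{Notations}

\newcommand{\HH}{\mathbb H^n}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{int}

\title[Small horoconvex boundaries]{On the topology of
\texorpdfstring{$H_{\MakeLowercase{r}}$}{Hr}-hypersurfaces in
\texorpdfstring{$\mathbb H^{\MakeLowercase{n}}\times\mathbb R$}{HnxR}
with small boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a Ros--Rosenberg type theorem in $\HH\times\RR$:
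a compact connected hypersurface of constant $r$-th mean curvature, embedded
above a slice and with small horoconvex boundary in that slice, is a disk.
For $r=n$ this is exactly the statement of Nelli, Pipoli and Russo. For $r<n$
we prove less than they state, since we also bound the curvature of the
boundary. We show that their argument needs a bound of the same form.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

For an oriented hypersurface of dimension $n\geq2$, write $S_r$ for the $r$-th
elementary symmetric function of the principal curvatures. Its \emph{$r$-th
mean curvature} is $H_r\coloneqq S_r/\binom nr$, and one speaks of an
\emph{$H_r$-hypersurface} if this function is constant and positive.

Ros and Rosenberg \cite{RR} proved that an embedded constant mean curvature
surface in a half-space of $\RR^3$, spanning a strictly convex curve of the
boundary plane, is a disk if its mean curvature is small in terms of the
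curve. Semmler \cite{S} obtained the counterpart in $\mathbb H^3$, and
Nelli--Semmler \cite{NS} the one for Euclidean $H_r$-hypersurfaces. In
$\HH\times\RR$ the case $r=1$ was studied by Moraru--Nelli \cite{MN} and
Nelli--Pipoli \cite{NP}. All these results involve the shape of the boundary
as well as its size. The work closest to ours is by Nelli--Pipoli--Russo
\cite[Theorem 5.1]{NPR}, who state the theorem in $\HH\times\RR$ for all $r$,
assuming only that the boundary is horoconvex and lies in a disk of radius
$\delta(n,r,H_r)$. Our aim is a short proof of the following result.

\begin{theorem*}
There is $c=c(n,r,H_r)>0$ with the following property. Let $M$ be a compact
connected $H_r$-hypersurface embedded in $\HH\times[0,\infty)$, whose boundary
is a horoconvex hypersurface of $\HH\times\{0\}$ lying in a disk of radius
$\delta\leq c$. If $r<n$, suppose also that the principal curvatures of the
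boundary are at most $c/\delta^2$. Then $M$ is homeomorphic to a disk.
\end{theorem*}

For $r<n$ this falls short of the statement printed in \cite{NPR}, which has
no upper curvature bound, and we have not been able to remove ours. However,
the proof in \cite{NPR} does not remove it either. It uses a constant that
depends on the pinching of the boundary, and with this dependence taken into
account its conclusion follows from the theorem above (see Remark
\ref{rem:gap}). A sphere of radius $\delta$ has curvature about $1/\delta$, so
our bound allows the pinching to degenerate as $\delta\to0$. Without the bound
we still show that $M$ is a graph, or is a disk above a height of order
$\delta^2$.

We keep the scheme used in \cite{S,NS,NP,NPR}: a short hypersurface is a
graph, and for a tall one, Alexandrov reflection and an annular barrier sliding
inside $M$ show that only the top of $M$ lies over the domain enclosed by the
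boundary. Two changes shorten the proof. First, barriers need only satisfy a
curvature inequality, so we generate them from parabolas. This dispenses with
the rotation and translation $H_r$-hypersurfaces and their asymptotics
\cite[Sections 1--3]{NPR}. Second, we do not lower the annulus into place, but
let it grow from a point. A gradient estimate, proved by Korevaar's method
\cite{K}, makes this possible. As a result no reflection hyperplane has to
cross the boundary, and the hyperbolic lima\c con \cite[Section 4]{NPR} is not
needed.

Section \ref{sec:prelim} sets up the comparison and reflection arguments.
Section \ref{sec:estimates} deals with short hypersurfaces and with the top of
tall ones. The theorem is proved in Section \ref{sec:main}.

\section{Comparison and reflection}
\label{sec:prelim}

\begin{notations*}
We identify $\HH$ with $\HH\times\{0\}$, and write $t$ for the height, $d$ for
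the distance of $\HH$, and $D(y,s)\subset\HH$ for the closed disk of center $y$
and radius $s$. Throughout, $1\leq r\leq n$, and $M\subset\HH\times[0,\infty)$
is a smooth compact connected embedded $H_r$-hypersurface. Its boundary
$\Gamma\subset\HH$ is closed, connected and \emph{horoconvex}, that is, its
principal curvatures exceed $1$. We call $\kappa$ their maximum. The compact
domain $\Omega\subset\HH$ enclosed by $\Gamma$ lies in a disk of radius
$\delta\leq1/3$.

Let $h\coloneqq\max_Mt$, which is positive since $H_r\neq0$. Let $W$ be the
compact region bounded by
$$M\cup(\Gamma\times[-h,0])\cup(\Omega\times\{-h\}).$$
We denote by $\nu$ the unit normal of $M$ pointing out of $W$, and set
$A\coloneqq\bar\nabla\nu$ and $\Theta\coloneqq\langle\nu,\partial_t\rangle$.
Here $\bar\nabla$ is the ambient connection, while $\nabla$ is that of $M$.
\end{notations*}

\begin{lemma}
\label{lem:horo}
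The domain $\Omega$ has the following properties.
\begin{enumerate}
\item For each $x\notin\Int\Omega$ there is a Busemann function $\beta$ with
$\beta\leq0$ on $\Omega$ and $\beta(x)=d(x,\Omega)$. In particular $\Omega$ is
convex.
\item $\Int\Omega$ is the union of a path-connected family $\mathcal F$ of
closed disks of radius at least $1/(8\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $q\in\Gamma$, take a half-space model $\{x_n>0\}$ in which $x_n(q)=1$ and
the inner normal at $q$ is $\partial/\partial x_n$. If $N$ is the Euclidean
outer unit normal, a principal curvature $k$ of $\Gamma$ corresponds to the
Euclidean one $(k+N_n)/x_n\in(0,2\kappa/x_n)$. By Hadamard's theorem $\Omega$
is a Euclidean convex body, so $1\leq x_n\leq e^{2\delta}<2$ on $\Omega$.
Choosing $q$ nearest to $x$ and $\beta=-\log x_n$ gives (1).

Blaschke's rolling theorem \cite{BS} says that if the boundary of a Euclidean
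convex body has principal curvatures at most $2\kappa$, then each boundary
point lies on a ball of radius $1/(2\kappa)$ contained in the body. Hence
$\Int\Omega$ is the union of the closed Euclidean balls of radius $1/(4\kappa)$
that it contains. Their Euclidean centers form a convex set. As $x_n<2$, they
are hyperbolic disks of radius at least $1/(8\kappa)$.
\end{proof}

All our barriers are used through the second derivative test. Suppose that a
domain with smooth boundary, and shape operator $A'$ for the outer normal, is
tangent to $M$ at $p\in M\setminus\Gamma$. Then $A\geq A'$ at $p$ if the domain
contains $W$ near $p$, and $A\leq A'$ if it is contained in $W$ near $p$.

We record one family of such domains. Let $\varrho$ be either the distance from
a point of $\HH$ or a Busemann function, and let $\mu=\coth\varrho$ or $\mu=1$
accordingly. For $K\in\RR$, the boundary of a sublevel set of $\varrho+Kt^2$
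has principal curvatures
\begin{equation}
\label{eq:barrier}
\frac{\mu}{w}\quad(n-1\text{ times}),\qquad\frac{2K}{w^3},
\qquad\text{where } w=\sqrt{1+4K^2t^2}.
\end{equation}
Note that $1\leq w\leq3$ wherever $|Kt|\leq1$.

For fixed $y\in\HH$ and small $\varepsilon>0$, the function
$t+\varepsilon(d(\cdot,y)^2+t^2)$ has positive definite Hessian and attains its
maximum over $W$ on $M\setminus\Gamma$. There $A>0$. Thus $H_r$ is positive
with respect to $\nu$, and by connectedness the principal curvatures of $M$ lie
everywhere in the \emph{G\aa rding cone}, the component of
$\{S_r>0\}\subset\RR^n$ containing $(1,\dots,1)$. We use two standard facts.
\begin{itemize}
\item In this cone $H_1\geq H_2^{1/2}\geq\dots\geq H_r^{1/r}>0$, and the Newton
operators $T_0\coloneqq I$, $T_j\coloneqq S_jI-AT_{j-1}$ are positive definite
for $j<r$ \cite{G,CNS}. If $r=n$, then $A>0$.
\item (Tangency principle \cite[Theorems 1.1 and 1.2]{FS}.) Let two
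hypersurfaces have the same constant $H_r$ and curvatures in this cone. Suppose
they have the same normal at a common interior point, or the same normal and
inner conormal at a common boundary point. If one lies on one side of the other
near that point, then they coincide near it.
\end{itemize}

The next lemma is what Alexandrov's method \cite{A} gives while the mirror does
not cross $\Gamma$.

\begin{lemma}
\label{lem:reflection}
Let $Q\subset\HH\times\RR$ be one of the following closed half-spaces:
\begin{enumerate}
\item $Q'\times\RR$, where $Q'\subset\HH$ is bounded by a totally geodesic
hyperplane and misses $\Int\Omega$;
\item $\{t\geq s\}$ with $s>h/2$;
\item $\{t\geq s\}$ with $s>0$, provided that
$M\setminus\Gamma\subset\Int\Omega\times\RR$.
\end{enumerate}
Then the reflection across $\partial Q$ maps $W\cap Q$ into $W$, and $\nu$
points strictly into $Q$ along $(M\setminus\Gamma)\cap\partial Q$.
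\end{lemma}

\begin{proof}
Bring the mirror in from infinity to $\partial Q$, keeping it orthogonal to a
fixed geodesic. Call \emph{cap} the part of $M$ strictly behind the mirror. The
conclusions persist up to the first position, if any, where the reflected cap
touches $\partial W$ or $M\setminus\Gamma$ meets the mirror orthogonally.
Suppose there is such a position.

In case (1), each point of the cap lay on an earlier mirror, so its normal is
not vertical, and therefore its height is not zero. Thus in cases (1) and (2)
the reflected cap lies in $\{t>0\}$. In case (3) it lies in
$\Int\Omega\times(-h,h)$. In all cases it can touch $\partial W$ only on
$M\setminus\Gamma$. By the tangency principle, the closure of some component of
the cap and its mirror image together cut out an open and closed subset of the
connected set $M\setminus\Gamma$. So $M$ is symmetric, and so is $\Gamma$. This
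is absurd, as $\Gamma$ lies on one side of the mirror and is not contained in
it.
\end{proof}

Fix a highest point $(x_0,h)$ of $M$ and put $\rho\coloneqq d(\cdot,x_0)$. By
case (1) and the convexity of $\Omega$, a point of $M\setminus\Gamma$ with
vertical normal lies over $\Int\Omega$. In particular $x_0\in\Int\Omega$. A
point of $M\setminus\Gamma$ of height zero would also lie in $\Int\Omega$, with
$W$ below it, giving $A\leq0$ and contradicting $H_1>0$. Hence
\begin{equation}
\label{eq:base}
M\cap\{t=0\}=\Gamma,\qquad W\cap\{t=0\}=\Omega,\qquad
\Int\Omega\times\{0\}\subset\Int W.
\end{equation}
Moreover,
\begin{equation}
\label{eq:fold}
(x,t)\in W\ \text{ and }\ \rho(y)\leq\rho(x)-4\delta
\quad\Longrightarrow\quad(y,t)\in W.
\end{equation}
Indeed, $d(y,z)\leq\rho(y)+2\delta\leq\rho(x)-2\delta\leq d(x,z)$ for all
$z\in\Omega$, so case (1) applies to the bisector of $x$ and $y$.

\section{Estimates}
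\label{sec:estimates}

Unless otherwise stated, constants depend only on $n$, $r$ and $H_r$. We first
dispose of short hypersurfaces.

\begin{lemma}
\label{lem:short}
There is a constant $h_0>0$ such that $M$ is a graph over $\Omega$ whenever
$h\leq h_0$.
\end{lemma}

\begin{proof}
Fix $K\geq5$ with $3^{1-r}\cdot2K/27>\binom nrH_r$, and let
$h_0\coloneqq1/K$. Let $\beta$ be a Busemann function with $\beta\leq0$ on
$\Omega$. If $\beta+Kt^2$ had a positive maximum on $W\cap\{t\geq0\}$, this
would be attained on $M\setminus\Gamma$. By \eqref{eq:barrier}, all principal
curvatures of $M$ at that point would be at least $1/3$, and one at least
$2K/27$, against the choice of $K$. So $\beta\leq-Kt^2$ on $M$, and Lemma
\ref{lem:horo}(1) shows that $M\setminus\Gamma$ lies over $\Int\Omega$. Lemma
\ref{lem:reflection}(3) now gives $\Theta>0$ on $M\setminus\Gamma$. A vertical
ray rising from $\Int\Omega$ thus leaves $W$ whenever it meets $M$, so it meets
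$M$ exactly once.
\end{proof}

Next we show that the top of a tall hypersurface is wide and nearly flat.

\begin{lemma}
\label{lem:top}
There are constants $a>0$ and $R_0\in(0,1]$, with $aR_0^2\leq h_0/4$, such that
the following holds if $h>h_0$ and $2\delta\leq R\leq R_0$. The part of
$M\cap\{t>h/2\}$ over $D(x_0,2R)$ is the graph of a smooth function $h-u$,
where $0\leq u\leq aR^2$ and $u(x_0)=0$. Furthermore
\begin{equation}
\label{eq:inside}
\{(x,t):\rho(x)<2R,\ u(x)<t<h-u(x)\}\subset\Int W.
\end{equation}
\end{lemma}

\begin{proof}
Set $b\coloneqq14H_r^{1/r}$ and $a\coloneqq16b$, and take $R_0\leq1$ with
$4bR_0\leq1$ and $aR_0^2\leq h_0/4$. Let $(x_1,t_1)$ maximize $t+b\rho^2$ on
$W\cap\{\rho\leq4R\}$. The maximum is at least $h$, so $t_1\geq h-aR^2>h/2$.
The level sets of $t+b\rho^2$ have principal curvatures $2b\rho\coth\rho/w$ and
$2b/w^3$, where now $w=\sqrt{1+4b^2\rho^2}\leq3$. All of these exceed
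$H_r^{1/r}$, so comparison excludes $\rho(x_1)<4R$. Hence $\rho(x_1)=4R$, and
\eqref{eq:fold} gives $D(x_0,2R)\times\{t_1\}\subset W$.

By Lemma \ref{lem:reflection}(2), $\Theta>0$ on $M\cap\{t>h/2\}$. So this set
has exactly one point over each $x\in D(x_0,2R)$, and its height $h-u(x)$ is
smooth in $x$ and at least $t_1$. Reflecting this point across the slices above
$h/2$ shows that $\{x\}\times(u(x),h-u(x)]\subset W$. The set in
\eqref{eq:inside} is open, so it lies in $\Int W$.
\end{proof}

The following proof adapts that of Korevaar's interior gradient bound for
Euclidean graphs \cite{K}.

\begin{lemma}
\label{lem:gradient}
For each $\theta>0$ there is $\delta_0=\delta_0(n,r,H_r,\theta)\in(0,R_0/2]$
such that, if $h>h_0$ and $\delta\leq\delta_0$, then $|du|\leq\theta$ on
$D(x_0,3\delta)$.
\end{lemma}

\begin{proof}
Put $T\coloneqq T_{r-1}/\tr T_{r-1}$ and $Lf\coloneqq\tr(T\nabla^2f)$. From
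$\tr T_{r-1}=(n-r+1)S_{r-1}$ and $\tr(T_{r-1}A)=rS_r$ we get
$0<\tr(TA)=H_r/H_{r-1}\leq H_r^{1/r}$. Also
$T_{r-1}=S_{r-1}I-S_{r-2}A+AT_{r-3}A$, where terms of negative index are zero.
Therefore
\begin{equation}
\label{eq:elliptic}
\langle AX,X\rangle\leq0\quad\Longrightarrow\quad
\langle TX,X\rangle\geq|X|^2/n.
\end{equation}
Since $\partial_t$ is parallel, $\nabla^2t=-\Theta A$ and
$\nabla\Theta=A\nabla t$. If $\bar R$ is the ambient curvature tensor, the
Codazzi equation gives
$$\nabla^2\Theta=\nabla_{\nabla t}A-\Theta A^2-\Theta\bar R(\cdot,\nu)\nu.$$
Now $\tr(T_{r-1}\nabla_XA)=X(S_r)=0$, and the ambient sectional curvatures are
at least $-1$. Hence $L\Theta\leq\Theta$ wherever $\Theta>0$.

Choose $\gamma\in(0,1)$ with $(1+3\gamma)/(1-\gamma)\leq\sqrt{1+\theta^2}$. For
$2\delta\leq R\leq R_0$, consider on the graph of Lemma \ref{lem:top} the
function
$$\phi\coloneqq1-\frac{\rho^2}{R^2}+\gamma\exp\Bigl(\frac{h-t}{aR^2}\Bigr).$$
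The exponential lies in $[1,3]$. So $\phi\leq1+3\gamma$ everywhere, $\phi<0$ on
the boundary, and $\phi\geq1$ where $\rho^2\leq\gamma R^2$. Thus $\phi/\Theta$
has a maximum $m>0$ at an interior point $p$, and there
$$\nabla\phi=mA\nabla t,\qquad L\phi\leq mL\Theta\leq\phi\leq4.$$
Let $\tau\coloneqq|\nabla t|(p)$. The first relation yields
$$m\langle A\nabla t,\nabla t\rangle\leq
\frac{4\tau}{R}-\frac{\gamma\tau^2}{aR^2}.$$
So either $\tau\leq4aR/\gamma$, or \eqref{eq:elliptic} applies to $X=\nabla t$.
In the latter case we use
$\nabla^2\phi=\bar\nabla^2\phi-\langle\bar\nabla\phi,\nu\rangle A$ and
$\bar\nabla^2\rho^2\leq2\rho\coth\rho\leq6$ to find
$$4\geq L\phi\geq\frac{\gamma\tau^2}{na^2R^4}-\frac6{R^2}
-H_r^{1/r}\Bigl(\frac4R+\frac3{aR^2}\Bigr).$$
Either way $\tau\leq C_1R$, with $C_1=C_1(n,r,H_r,\gamma)$.

Fix $R\coloneqq\min\{R_0,\gamma/C_1\}$ and $\delta_0\coloneqq\sqrt\gamma R/3$.
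If $\delta\leq\delta_0$, then $\Theta(p)=\sqrt{1-\tau^2}\geq1-\gamma$. Over
$D(x_0,3\delta)$ we have $\phi\geq1$, whence
\[
\sqrt{1+|du|^2}=\frac1\Theta\leq m\leq\frac{1+3\gamma}{1-\gamma}
\leq\sqrt{1+\theta^2}.\qedhere
\]
\end{proof}

\section{Ros--Rosenberg type theorem}
\label{sec:main}

We can now prove the result announced in the Introduction. Any $H_r>0$ is
allowed, so the range $H_r>(n-r)/n$ of \cite{NPR} is included.

\begin{theorem}
\label{thm:main}
There are constants $c,C>0$, depending only on $n$, $r$ and $H_r$, such that
the following holds for all $M$ as in Section \ref{sec:prelim} with
$\delta\leq c$.
\begin{enumerate}
\item Either $M$ is a graph over $\Omega$, or $M\cap\{t\geq C\delta^2\}$ is
homeomorphic to a closed $n$-disk.
\item If $r=n$, or if $\kappa\delta^2\leq c$, then $M$ is homeomorphic to a
closed $n$-disk.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rem:gap}
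We compare (2) with \cite[Theorem 5.1]{NPR} for $r<n$, using the notation of
that paper. Let $r_{int}$ and $r_{ext}$ be the inner and outer rolling radii of
$\Gamma$. Then $\kappa\leq\coth r_{int}$, and one may take $\delta=r_{ext}$.
\begin{enumerate}
\item Claims V--VII of \cite{NPR} rest on the inequality
$\rho^*_{H_r}>3r_{ext}$, stated just before Claim IV. By the proof of
\cite[Lemma 3.3]{NPR}, $\rho^*_{H_r}$ is comparable to $\sqrt{\rho_-}$, where
$\rho_-<r_{int}$ is the neck radius of the barrier. So that inequality forces
$r_{ext}^2/r_{int}$, and hence $\kappa\delta^2$, to be bounded in terms of $n$,
$r$ and $H_r$.
\item Smallness and horoconvexity give no such bound. If one rounds off the rim
of the intersection of two small disks more and more sharply, then
$r_{int}\to0$ while $r_{ext}$ stays away from zero.
\item In \cite{NPR} the inequality is reached by choosing $\alpha>0$ with
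$\alpha r_{ext}<\rho_-$, and then shrinking $\Gamma$ with $\alpha$ fixed. As
$\alpha<r_{int}/r_{ext}$, the resulting threshold depends on the pinching of
$\Gamma$. For fixed $\alpha$ we have
$\kappa\delta^2\leq\delta^2\coth(\alpha\delta)\to0$ as $\delta\to0$, so this
form of the result is contained in Theorem \ref{thm:main}. So is the disk
conclusion of \cite[Theorem 4.1]{NP}, where $r_{int}/r_{ext}>1/2$.
\end{enumerate}
We do not claim that the statement without a curvature bound is false. For
$r<n$ we know of no proof of it.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:short} we may assume $h>h_0$. Set $\eta\coloneqq1/(27n)$,
take $\delta_0$ from Lemma \ref{lem:gradient} with $\theta=\eta/4$, and fix
$$0<c<\min\Bigl\{\frac13,\ h_0,\ \delta_0,\ \frac{\eta}{32a}\Bigr\},
\qquad C\coloneqq5a.$$
Lemma \ref{lem:top} with $R=2\delta$ and Lemma \ref{lem:gradient} give
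\begin{equation}
\label{eq:u}
u(x_0)=0,\qquad u\leq4a\delta^2<h/4\quad\text{and}\quad|du|\leq\eta/4
\quad\text{on }D(x_0,3\delta)\supset\Omega.
\end{equation}

\begin{claim}
\label{claim:disk}
If $0\leq\epsilon<h/2$ and $\Int\Omega\times[\epsilon,h/2]\subset\Int W$, then
$M\cap\{t\geq\epsilon\}$ is a disk.
\end{claim}

\begin{proof}
The set $M\cap\{t\geq\epsilon\}$ is the union of the graph $M_1$ of $h-u$ over
$\Omega$ and of the compact set
$M_2\coloneqq\{(x,t)\in M:x\notin\Int\Omega,\ t\geq\epsilon\}$. Let
$$Z\coloneqq W\cap(\Gamma\times[\epsilon,\infty))
=\{(q,t):q\in\Gamma,\ \epsilon\leq t\leq h-u(q)\}.$$
For $q\in\Gamma$ and $t\geq\epsilon$, consider the horizontal ray issuing from
$(q,t)$ along the outer normal of $\Gamma$. If $t>0$, Lemma
\ref{lem:reflection}(1) says that it leaves $W$ transversally whenever it meets
$M$. So it meets $M$ exactly once if $(q,t)\in Z$, and never otherwise. If
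$t=0$, it meets $M$ only at $q$, by \eqref{eq:base}. Hence the nearest point
projection onto $\Gamma\times\RR$ is a continuous bijection $M_2\to Z$, and so
a homeomorphism. It fixes $M_1\cap M_2=\partial M_1$. Thus
$M\cap\{t\geq\epsilon\}$ is homeomorphic to $M_1\cup Z$, which is a disk with a
collar attached.
\end{proof}

By \eqref{eq:inside} and \eqref{eq:u}, Claim \ref{claim:disk} applies with
$\epsilon=C\delta^2$, and this proves (1). The next two claims allow us to take
$\epsilon=0$.

\begin{claim}
\label{claim:n}
If $r=n$, then $\Int\Omega\times[0,h/2]\subset\Int W$.
\end{claim}

\begin{proof}
By \eqref{eq:base}, \eqref{eq:inside} and \eqref{eq:u}, the geodesic segment
$\{x\}\times[0,h/2]$ has its endpoints in $\Int W$ for every $x\in\Int\Omega$,
and lies entirely in $\Int W$ for $x=x_0$. Move $x$ away from $x_0$ within
$\Int\Omega$. At a first contact with $M$, the segment would lie in $W$ and be
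tangent to $M$ at one of its interior points. This is impossible because $A>0$.
\end{proof}

\begin{claim}
\label{claim:horn}
If $\kappa\delta^2\leq c$, then $\Int\Omega\times[0,h/2]\subset\Int W$.
\end{claim}

\begin{proof}
To a disk $B=D(y,s)\subset\Int\Omega$ we associate the solid
$$V(B)\coloneqq\Bigl\{(x,t):0\leq t\leq\eta s,\ \
d(x,y)-\frac{t^2}{\eta s}\leq s\Bigr\}.$$
It contains $B\times[0,\eta s]$. Its base $B\times\{0\}$ lies in $\Int W$, and
its lid is $D(y,2s)\times\{\eta s\}$. By \eqref{eq:barrier}, the principal
curvatures of its side add up to at most
$$(n-1)\coth s-\frac{2}{27\eta s}\leq\frac{2(n-1)}{s}-\frac{2n}{s}<0.$$

Note that $D(y,2s)\subset D(x_0,3\delta)$ and $\eta s<h/2$. Call $B$
\emph{admissible} if $u<\eta s$ on $D(y,2s)$. In that case \eqref{eq:inside}
puts both the lid and $B\times[\eta s,h/2]$ in $\Int W$. By \eqref{eq:u}, two
kinds of disks are admissible:
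\begin{itemize}
\item those containing $x_0$, since then $u\leq3s\eta/4$ on $D(y,2s)$;
\item those of the family $\mathcal F$ of Lemma \ref{lem:horo}, since
$4a\delta^2<\eta/(8\kappa)\leq\eta s$.
\end{itemize}

The inclusion $V(B)\subset\Int W$ persists along any path of admissible disks.
Indeed, at a first failure $V(B)$ would lie in $W$ and touch $M$ away from its
base and lid. Comparison with the side would then give $H_1<0$, a contradiction.

By \eqref{eq:base}, the inclusion holds for all sufficiently small disks
containing $x_0$. Pick $B_0\in\mathcal F$ containing $x_0$. In the half-space
model, the Euclidean homotheties centered at $x_0$ join such a small disk to
$B_0$, through disks $B$ with $x_0\in B\subset B_0$. So the inclusion holds for
$B_0$, and then for all $B\in\mathcal F$, as $\mathcal F$ is path-connected.
Therefore $B\times[0,h/2]\subset\Int W$ for all $B\in\mathcal F$, and these
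disks cover $\Int\Omega$.
\end{proof}

Claim \ref{claim:disk} with $\epsilon=0$ now yields (2).
\end{proof}

\section*{List of notations}

\begin{enumerate}
\item Boundary: $\Gamma=\partial M$ encloses $\Omega$, lies in a disk of radius
$\delta$, and has largest principal curvature $\kappa$.
\item Hypersurface: $W$ is the enclosed region, $\nu$ the outer normal, $A$ the
shape operator, and $\Theta=\langle\nu,\partial_t\rangle$.
\item Top of $M$: $(x_0,h)$ is a highest point, $\rho=d(\cdot,x_0)$, and $h-u$
is the height of the graph in Lemma \ref{lem:top}.
\item Barriers: $\mathcal F$ is the family of disks in Lemma \ref{lem:horo},
and $V(B)$ is the solid in Claim \ref{claim:horn}.
\end{enumerate}

\end{document}
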